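# A short proof of the congruence relation for GU(n−1,1) with n even

Claude

*Autonomous unpublished manuscript*

## Introduction

Consider a Shimura variety and a place of its reflex field above a prime $p$ of good reduction. Its special fibre carries the Frobenius correspondence and the reductions of the Hecke correspondences at $p$. Blasius and Rogawski [BR] conjectured that, on cohomology, Frobenius is a root of an explicit polynomial $H$ with coefficients in the spherical Hecke algebra. In the PEL case one can ask, following Faltings and Chai [FC], for an identity of cycles on the special fibre of the moduli space $p\text{-Isog}$ of $p$-isogenies.

Wedhorn [We] proved this identity for groups which are split at $p$. Bültel and Wedhorn [BW] proved it for unitary groups of signature $(n-1,1)$ with $p$ inert and $n$ even, and Koskivirta [Kos] treated odd $n$. Moonen [Mo] established its restriction to the $\mu$-ordinary locus for general PEL data. Lee [Lee] covers a larger class of varieties of Hodge type, using Rapoport–Zink spaces and affine Deligne–Lusztig varieties. For the cohomological statement in much greater generality, see [DHKZ].

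This article gives a short proof of the main theorem of [BW], under the same hypotheses. It is stated in (4.3). Most of the work in [BW] goes into the following result.

**Theorem**: *For $n$ even, every component of the special fibre of $p\text{-Isog}$ has dimension $n-1$ and is generically $\mu$-ordinary.*

The proof in [BW] classifies the unitary Dieudonné spaces and the non-supersingular Dieudonné modules. It computes the dimensions of the Ekedahl–Oort and Newton strata, using de Jong–Oort purity, and it constructs a generic model of $p\text{-Isog}$ as well as canonical lifts of isogenies. None of this is needed here, nor do we assume that the $\mu$-ordinary locus of the Shimura variety is dense.

We use instead one lemma on lattices. In signature $(n-1,1)$ the Hodge filtration is determined by a line, so an isogeny gives two lattices, each with a line in its reduction. A count of lengths shows that the two lines are in one of two positions (2.3). This has two consequences.

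- Differentiating the lines with the Gauss–Manin connection shows that a family of isogenies which are not $\mu$-ordinary has dimension at most $n-2$.
- The two lines are reductions of a single line over $W(k)[\sqrt p\,]$. Hence every $p$-isogeny lifts to characteristic zero, and all components have dimension $n-1$.

The congruence relation then reduces to a count of cosets above each generic point of the special fibre. Apart from the construction of the objects in the statement, we use only crystalline Dieudonné theory, the theorems of Serre–Tate and Grothendieck–Messing, and the Satake transform.

The new part is the lemma and these two applications. Playing horizontal subspaces against the Kodaira–Spencer map is an old device, familiar from Igusa [Ig] and Ogus [Og]. Lattices with $V^2P=pP$, which occur in (3.1), underlie Vollaard's description of the supersingular locus [Vo]. The pairs of lines in (3.2) are points of a Mustafin variety [CHSW], and deforming isogenies through their Hodge lines is also the method of [BW], chapter 6. The final count is in substance that of [FC], [We], [BW] and [Mo]; compare also [Bü] and the appendix of [Ne]. The Hecke algebra identity (4.4) is due to Bültel.

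Chapter 1 fixes notations. Chapter 2 contains the linear algebra, chapter 3 the proof of the theorem above, and chapter 4 the statement and proof of the congruence relation.

## 1 Notations

**(1.1)** Let $p>2$ be a prime and $K$ the unramified quadratic extension of $\mathbb Q_p$. We fix the PEL data of [BW]:

- a simple $\mathbb Q$-algebra $B$ with positive involution, such that $B_{\mathbb R}\cong M_m(\mathbb C)$ and $B_{\mathbb Q_p}\cong M_m(K)$;
- a $\mathbb Z_{(p)}$-order $O_B$, stable under the involution, with $O_B\otimes\mathbb Z_p\cong M_m(O_K)$;
- a nondegenerate skew-hermitian $B$-module, with group of similitudes $G$, whose $p$-adic completion contains a self-dual $O_B$-lattice $\Lambda$;
- a Hodge structure of type $\{(-1,0),(0,-1)\}$ on this module, compatible with $B$ and polarized by the form, whose cocharacter $\mu$ has weights $0$ and $1$.

We assume $G_{\mathbb R}\cong GU(n-1,1)$ with $n\ge2$ even. Let $E$ be the reflex field, $v$ its place above $p$, and $\kappa$ the residue field of $v$. Its cardinality is $q=p$ for $n=2$ and $q=p^2$ for $n>2$.

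We apply Morita equivalence to $\Lambda$, to Tate modules and to $p$-divisible groups without changing notation. Thus $\Lambda$ is a self-dual hermitian $O_K$-lattice of rank $n$. Every such lattice has a *Witt basis*, whose Gram matrix is the antidiagonal unit matrix. Any primitive isotropic vector can be taken as its first member.

**(1.2)** Let $\mathcal M$ be the moduli scheme of Kottwitz [Ko] for a sufficiently small level away from $p$. It is smooth over $O_{E,(v)}$ of relative dimension $n-1$. Its points are abelian schemes up to prime-to-$p$ isogeny, with $O_B$-action, polarization $\lambda$ and level structure.

A *$p$-isogeny of multiplicator $c\ge0$* is an $O_B$-linear isogeny $f$ between two such objects which respects the level structures and satisfies $f^*\lambda'=p^c\lambda$. It is determined by its source and its kernel. These isogenies are classified by a scheme
$$Y=p\text{-Isog}=\coprod_{c\ge0}Y^c .$$
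Source and target $s,t\colon Y^c\to\mathcal M$ are proper, and they are finite étale over $E$ (see [We] and [Mo] 4.2). In characteristic $p$, the $q$-Frobenius $\mathrm{Fr}\colon A\to A^{(q)}$ is a $p$-isogeny.

**(1.3)** Let $K_p\subset G(\mathbb Q_p)$ be the stabilizer of $\Lambda$, and put $G^+=G(\mathbb Q_p)\cap\operatorname{End}(\Lambda)$. Let $\mathcal H$ be the convolution algebra of compactly supported $K_p$-biinvariant functions $G(\mathbb Q_p)\to\mathbb Q$. Let $\mathcal H_0$ be the subalgebra of functions supported in $G^+$. All Haar measures give volume $1$ to the integral points.

Fix a Witt basis of $\Lambda$. Let $T\subset G(\mathbb Q_p)$ be the diagonal subgroup and $U_T$ the upper triangular unipotent subgroup. For $g\in T$ put $\delta(g)=|\det(\operatorname{Ad}g\mid\operatorname{Lie}U_T)|_p$. The Satake transform
$$S\phi(g)=\delta(g)^{-1/2}\int_{U_T}\phi(ug)\,du$$
is an injective algebra homomorphism $\mathcal H\to\mathbb C[T/T\cap K_p]$. The same holds for every unramified group ([Ca], Theorem 4.1).

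Let $H(\theta)=\sum_jH_j\theta^j\in\mathcal H_0[\theta]$ be the Hecke polynomial ([We] §2). By definition, $SH$ is the characteristic polynomial of $q^{(n-1)/2}$ times the Frobenius of $E_v$ in the representation of the dual group with highest weight $\mu$. The weights of this representation are the $n$ conjugates of $\mu$, and they are defined over $E_v$. Their norms to $\mathbb Q_p$, evaluated at $p$, are the elements $z_1,\dots,z_n\in T$, where $z_i$ has entry $q$ in position $i$, entry $1$ in position $n+1-i$, and entry $p$ elsewhere. So
$$SH=\prod_{i=1}^n\bigl(\theta-q^{(n-1)/2}[z_i]\bigr).\tag{1.3.1}$$

**(1.4)** We write $\mathbb D(X)$ for the covariant Dieudonné crystal of a $p$-divisible group $X$. It is compatible with duality [BBM]. Let $R$ be a local Artin ring with residue field $k$ of characteristic $p$, with divided powers on its maximal ideal. We use two standard theorems.

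(a) (Serre–Tate, [Me] V.2.3.) Lifting abelian varieties and their homomorphisms from $k$ to $R$ is equivalent to lifting the associated $p$-divisible groups and homomorphisms.

(b) (Grothendieck–Messing, [Me] V.1.6.) Suppose the divided powers are nilpotent. Then $p$-divisible groups over $R$ are equivalent to pairs consisting of a $p$-divisible group $X$ over $k$ and a direct summand of $\mathbb D(X)(R)$ lifting its Hodge filtration. For connected groups this holds for arbitrary divided powers ([La], Remark 2.6).

The last sentence is needed only for $p=3$.

## 2 The Hodge lines of a p-isogeny

**(2.1)** Let $k$ be an extension field of $\kappa$ containing $\mathbb F_{p^2}$, and let $C$ be a Cohen ring of $k$. Let $f\in Y^c(k)$, and let $X\to X'$ be the associated isogeny of $p$-divisible groups. Put $M=\mathbb D(X)(C)$ and $M'=\mathbb D(X')(C)$. Using $f$, we view them as lattices in one vector space:
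$$M=M_0\oplus M_1\ \subset\ M'=M'_0\oplus M'_1\ \subset\ p^{-c}M .$$
The grading comes from $O_K$, and each summand has rank $n$. The polarization gives a perfect alternating form $\langle\,,\rangle$ on $M$ for which $M_0$ and $M_1$ are isotropic. The form $p^c\langle\,,\rangle$ is perfect on $M'$.

A bar over a lattice denotes its reduction modulo $p$. By the signature condition we can number the summands so that the Hodge filtration of $\bar M$ is $\ell\oplus\ell^\perp$, where $\ell\subset\bar M_0$ is a line and $\ell^\perp\subset\bar M_1$ is its annihilator. We call $\ell$, and the analogous $\ell'\subset\bar M'_0$, the *Hodge lines*. A vector of $M_0$ *lifts* $\ell$ if its reduction spans $\ell$, and similarly for $\ell'$.

If $k$ is algebraically closed, then $C=W=W(k)$, with Frobenius $\sigma$. The semilinear operators $F$ and $V$ preserve $M$ and $M'$ and interchange the two summands. They satisfy $FV=VF=p$ and $\langle Fx,y\rangle=\langle x,Vy\rangle^\sigma$. Writing $\operatorname{lg}$ for length, we have
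$$\ell=V\bar M_1=\operatorname{Ker}(F\mid\bar M_0),\qquad \operatorname{lg}(M_1/VM_0)=1.\tag{2.1.1}$$
Hence $\operatorname{lg}(M_0/V^2M_0)=n$. This length is the valuation of a determinant and does not depend on the lattice. So every $V^2$-stable lattice $P\subset M_0[1/p]$ satisfies
$$\operatorname{lg}(P/V^2P)=n=\operatorname{lg}(P/pP).\tag{2.1.2}$$

For general $k$ we fix a Frobenius lift $\sigma$ on $C$ and a $\sigma$-equivariant embedding $C\to W(\bar k)$. Lengths, intersections and inclusions of lattices can be computed after this base change. Formulas involving the semilinear $F$ and $V$ are to be read there.

**(2.2)** We call a point of $\mathcal M_\kappa$ or $Y_\kappa$ *$\mu$-ordinary* if the abelian variety has positive $p$-rank. This condition is open and invariant under isogeny. By the lemma below it means that the slopes are $0,\frac12,1$ with multiplicities $2,2n-4,2$, which is the usual definition.

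If $f$ is not $\mu$-ordinary, then $V$ is nilpotent on $\bar M$ and $\bar M'$. By (2.1.1), $V^2$ preserves the Hodge lines. So in this case
$$V^2\ell=0,\qquad V^2\ell'=0.\tag{2.2.1}$$

**Lemma**: *Let $k$ be algebraically closed and let $x\in\mathcal M(k)$ be $\mu$-ordinary. Decompose its $p$-divisible group as $X=X^{\rm mult}\times X^{\rm bi}\times X^{\rm et}$, with multiplicative, bi-infinitesimal and étale factors.*

1. *The groups $X^{\rm mult}$ and $X^{\rm et}$ have height $2$. Moreover $\ell=\bar M^{\rm et}_0$ and $V^2M^{\rm bi}=pM^{\rm bi}$.*
2. *The kernel of $\mathrm{Fr}$ on $X$ is $X^{\rm mult}[q]\times X^{\rm bi}[p]$.*
3. *The fibres of $s,t\colon Y^c\to\mathcal M$ over $x$ are finite.*

*Proof*: Since $V$ is bijective on $M^{\rm et}$, we have $0\neq\bar M_0^{\rm et}=V\bar M_1^{\rm et}\subset\ell$. This gives $\ell=\bar M_0^{\rm et}$ and the height of $X^{\rm et}$. The group $X^{\rm mult}$ is dual to $X^{\rm et}$.

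As $\ell$ lies in the étale part, $VM_1^{\rm bi}=pM_0^{\rm bi}$. The multiplicative part already contributes length $1$ to $M_1/VM_0$, so $VM_0^{\rm bi}=M_1^{\rm bi}$. This proves (1). Assertion (2) follows, because the $p^j$-Frobenius corresponds to the inclusion $M\subset V^{-j}M$, and $X^{\rm bi}=0$ for $n=2$.

For (3), let $\tau$ act on the three summands of $M[1/p]$ by $F^2$, $p^{-1}F^2$ and $p^{-2}F^2$ respectively. Let $M''$ be the Dieudonné module of a point joined to $x$ by a $p$-isogeny of multiplicator $c$, in either direction. By (1), $\tau$ is a $\sigma^2$-linear automorphism of both $M$ and $M''$. By Lang's theorem $M''$ is spanned by its $\tau$-invariants. These form a $W(\mathbb F_{p^2})$-lattice between $p^cM^\tau$ and $p^{-c}M^\tau$, and there are only finitely many such lattices. ∎

**(2.3) Lemma**: *For every $f$ as in (2.1) there is an integer $a$ for which one of the following holds.*

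(A) *Some $e\in M_0\cap p^aM'_0$ lifts $\ell$, and $p^{-a}e$ lifts $\ell'$.*

(B) *Some $e\in M_0\cap p^aM'_0$ lifts $\ell$, and some $e'\in M'_0\cap p^{1-a}M_0$ lifts $\ell'$.*

*Proof*: Let $\mathrm{Fil}\subset M_0$ and $\mathrm{Fil}'\subset M_0'$ be the inverse images of the Hodge lines. For $i\in\mathbb Z$ let $Q_i$ be the image of
$$\mathrm{Fil}\cap p^i\,\mathrm{Fil}'\longrightarrow\ell\oplus\ell',\qquad x\longmapsto(x\bmod pM_0,\ p^{-i}x\bmod pM_0').$$
We claim that
$$\dim Q_i+\dim Q_{c-i}=2.\tag{2.3.1}$$

To prove this we may take $k$ algebraically closed. For a graded lattice $N$ stable under $F$ and $V$ put
$$w(N)=\operatorname{lg}(N_1/FN_0)=\operatorname{lg}(VN_1/pN_0)=\operatorname{lg}(N_1/VN_0).$$
The last equality follows from (2.1.2). Passing to the dual lattice interchanges the first and third lengths, so it preserves $w$. Since $\mathrm{Fil}=VM_1$ and $\mathrm{Fil}'=VM_1'$, the second length gives $\dim Q_i=w(M\cap p^iM')$.

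Now apply the snake lemma for the injective operator $F$ to the sequence
$$0\to M\cap p^iM'\to M\oplus p^iM'\to M+p^iM'\to0 .$$
It yields $w(M\cap p^iM')+w(M+p^iM')=w(M)+w(M')=2$. The lattice $M+p^iM'$ is dual to $M\cap p^{c-i}M'$, and (2.3.1) follows.

If some $Q_a$ contains a vector with both coordinates nonzero, then (A) holds. Otherwise every $Q_i$ lies in $\ell\oplus0$ or in $0\oplus\ell'$, and by (2.3.1) it equals one of these lines. It is the first for $i\ll0$ and the second for $i\gg0$. Choose $a$ with $Q_{a-1}=\ell\oplus0$ and $Q_a=0\oplus\ell'$. These two equalities provide the vectors $e$ and $e'$ of (B). ∎

## 3 The components of the space of p-isogenies

**(3.1) Proposition**: *If $y\in Y_\kappa$ is not $\mu$-ordinary, then its closure has dimension $d\le n-2$.*

*Proof*: Let $k$ be the field obtained by adjoining $\mathbb F_{p^2}$ to the residue field of $y$, and apply (2.1) to the resulting point $f\in Y(k)$. The $k$-vector space $\operatorname{Der}(k)$ of derivations of $k$ has dimension $d$.

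The crystal structure gives a connection $\nabla$ on $M[1/p]$ which preserves $M$, $M'$, the grading and the form. The linear maps $F\colon\sigma^*M\to M$ and $V\colon M\to\sigma^*M$ are horizontal. The reduction of any $\nabla$-stable lattice inherits a connection over $k$.

Choose generators $b$ of $\ell$ and $b'$ of $\ell'$. The Kodaira–Spencer map
$$\mathrm{KS}\colon\operatorname{Der}(k)\to\bar M_0/\ell\ \oplus\ \bar M'_0/\ell',\qquad\partial\mapsto(\nabla_\partial b,\nabla_\partial b')$$
is $k$-linear, and it is injective. To see this, pull $f$ back along the map $k\to k[\varepsilon]/(\varepsilon^2)$ given by $u\mapsto u+\varepsilon\,\partial u$. The Hodge lines of the pullback are spanned by $b+\varepsilon\nabla_\partial b$ and $b'+\varepsilon\nabla_\partial b'$. If $\mathrm{KS}(\partial)=0$, both Hodge filtrations are constant, so the pullback is the constant deformation of $f$ by (1.4). Then $\partial$ kills the residue field of $y$, and hence $\partial=0$.

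In particular, if $D\subset\bar M_0$ and $D'\subset\bar M_0'$ are horizontal subspaces containing $\ell$ and $\ell'$, then
$$d\le\dim D+\dim D'-2.\tag{3.1.1}$$

*Case* (B) *of* (2.3). Let $D$ be the image of $M_0\cap p^aM'_0$, and let $D'$ be the image of $M'_0\cap p^{1-a}M_0$. Choose a basis $(e_j)$ of $M_0$ and integers $\nu_j$ such that $(p^{-\nu_j}e_j)$ is a basis of $M'_0$. Then
$$\dim D=\#\{j:\nu_j\ge a\},\qquad \dim D'=\#\{j:\nu_j<a\}.$$
So (3.1.1) gives $d\le n-2$.

*Case* (A) *of* (2.3). Suppose that $d\ge n-1$, and put $P=M_0\cap p^aM'_0$. The inclusion and multiplication by $p^{-a}$ induce horizontal maps $\bar P\to\bar M_0$ and $\bar P\to\bar M'_0$. Let $D$ and $D'$ be their images. We may take for $b$ and $b'$ the images of $\bar e\in\bar P$. Then KS factors through
$$\operatorname{Der}(k)\to\bar P/k\bar e,\qquad\partial\mapsto\nabla_\partial\bar e .$$
This map is therefore injective. Its target has dimension $n-1$, so it is also surjective. Consequently
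$$\text{no proper horizontal subspace of }\bar P\text{ contains }\bar e.\tag{3.1.2}$$

We apply this twice. First, the kernel of $V^2$ on $\bar P$ is horizontal. It contains $\bar e$, because (2.2.1) gives $V^2e\in pM_0\cap p^{a+1}M'_0=pP$. Hence $V^2P\subset pP$. Equality holds by (2.1.2), so $VP=FP$.

Second, the condition $\langle x,FP\rangle\equiv0\bmod p$ defines a horizontal subspace of $\bar P$. It contains $\bar e$, because
$$\langle e,FP\rangle=\langle e,VP\rangle\subset\langle VM_1,VM_0\rangle\subset pW(\bar k).$$
By (3.1.2), $D$ is orthogonal to $FD$ under the perfect pairing between $\bar M_0$ and $\bar M_1$. By (2.1.1), $\dim FD=\dim D-1$. Thus $2\dim D-1\le n$. Since $n$ is even, $\dim D\le n/2$.

The same argument, with $M'$, $p^{-a}P$, $p^{-a}e$ and the form $p^c\langle\,,\rangle$, gives $\dim D'\le n/2$. Now (3.1.1) yields $d\le n-2$, a contradiction. ∎

**(3.2) Proposition**: *Let $k$ be algebraically closed of characteristic $p$. Every $f\in Y(k)$ lifts to $W$ or to $W[\sqrt p\,]$.*

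*Proof*: If (A) of (2.3) holds, put $O=W$ and $\tilde e=e$. This includes all $\mu$-ordinary $f$, since by (2.2)(1) we may then take for $e$ a generator of $M_0^{\rm et}$.

Otherwise (B) holds, and $X$ and $X'$ are connected. Put $\pi=\sqrt p$, $O=W[\pi]$ and
$$\tilde e=e+\pi\,p^{a-1}e'=\pi p^{a-1}\,(e'+\pi\,p^{-a}e).$$
Here $p^{a-1}e'\in M_0$ and $p^{-a}e\in M'_0$.

In both cases the line $\mathcal L\subset M_0\otimes O[1/p]$ spanned by $\tilde e$ meets $M_0\otimes O$ in a direct summand lifting $\ell$, and it meets $M'_0\otimes O$ in a direct summand lifting $\ell'$. Let $\mathcal L^\perp\subset M_1\otimes O[1/p]$ be its annihilator. Intersect $\mathcal L\oplus\mathcal L^\perp$ with $M\otimes O$ and with $M'\otimes O$. We obtain $O_K$-stable Lagrangian lifts of the two Hodge filtrations, and $f$ maps the first into the second.

The maximal ideal of $O$ has divided powers, because the ramification index is at most $2\le p-1$. They are nilpotent on each Artin quotient of $O$ unless $p=3$ and $O\ne W$, and in that case the groups are connected. So (1.4) lifts $f$, together with the actions and polarizations, compatibly to all Artin quotients of $O$. Level structures lift uniquely, and the signature is unchanged. Since $Y$ is a scheme, these lifts define a point of $Y(O)$. ∎

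**(3.3) Theorem**: *Every irreducible component of $Y_\kappa$ has dimension $n-1$ and is generically $\mu$-ordinary. Each of $s$ and $t$ maps it generically finitely onto a component of $\mathcal M_\kappa$.*

*Proof*: By (3.2), each irreducible component of $Y^c$ meets the generic fibre. With its reduced structure it is therefore flat over $O_{E,(v)}$. Its generic fibre has dimension $n-1$, so its special fibre is empty or of pure dimension $n-1$. By (3.1), the generic points of $Y_\kappa$ are then $\mu$-ordinary. The last assertion follows from (2.2)(3) and properness. ∎

Taking $c=0$, we see that the generic points of $\mathcal M_\kappa$ are $\mu$-ordinary too.

## 4 The congruence relation

**(4.1)** Let $\mathbb Q[Y_E]$ and $\mathbb Q[Y_\kappa]$ be the $\mathbb Q$-vector spaces with the irreducible components as bases. We recall their products in a form suited to the proof.

Call a geometric point $x$ of $\mathcal M_\kappa$ *generic* if it lies over a generic point. For a component $Z$ of $Y_\kappa$, with its reduced structure, let $Z(x)$ be the zero-cycle of the finite scheme $Z\times_{s,\mathcal M}x$. This is a linear combination of $p$-isogenies with source $x$. We extend the notation linearly in $Z$.

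By (3.3), the isogenies occurring in $Z(x)$ lie over the generic point of the component $Z$, and their targets are generic. Moreover $Z(x)\neq0$ for some $x$. Hence *an element of $\mathbb Q[Y_\kappa]$ is determined by its values at generic geometric points*, and one such point above each generic point of $\mathcal M_\kappa$ suffices.

For components $Z$ and $Z'$, form $Z\times_{t,\mathcal M,s}Z'$ over the $\mu$-ordinary locus, where $s$ and $t$ are finite. The product $Z'\circ Z$ is the push-forward of its $(n-1)$-dimensional cycle under composition of isogenies. By generic flatness,
$$Z(x)=\sum_f m_f[f]\quad\Longrightarrow\quad(Z'\circ Z)(x)=\sum_f m_f\;Z'(t(f))\circ f.\tag{4.1.1}$$
The product on $\mathbb Q[Y_E]$ is defined in the same way and obeys the same formula.

The isogenies $\mathrm{Fr}$ form a section of $s$ over $\mathcal M_\kappa$. By (3.3) its image is a union of components. Their sum $\mathrm{Frob}\in\mathbb Q[Y_\kappa]$ satisfies $\mathrm{Frob}(x)=[\mathrm{Fr}]$. It is central by (4.1.1), because $\mathrm{Fr}\circ f=f^{(q)}\circ\mathrm{Fr}$ and $Z(x^{(q)})=Z(x)^{(q)}$.

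**(4.2)** For a component $Z$ of $Y_E$ with closure $\mathcal Z\subset Y$, let $\operatorname{red}(Z)\in\mathbb Q[Y_\kappa]$ be the cycle of $\mathcal Z_\kappa$, counted with multiplicities.

Let $\xi$ be a generic point of $\mathcal M_\kappa$. Then $\mathcal O_{\mathcal M,\xi}$ is a discrete valuation ring with uniformizer $p$. Let $\Omega$ be an algebraic closure of the fraction field of its completion, $R\subset\Omega$ the valuation ring, and $k$ the residue field of $R$. Let $\tilde x\in\mathcal M(R)$ be any point whose reduction $x\in\mathcal M(k)$ is generic, for instance the tautological one.

By properness, each $f\in Y(\Omega)$ with source $\tilde x$ extends over $R$. Write $\bar f\in Y(k)$ for its reduction. Then
$$\operatorname{red}(Z)(x)=\sum_{f\in Z(\Omega),\ s(f)=\tilde x}[\bar f].\tag{4.2.1}$$
Indeed, over the local ring of $\mathcal M$ at $x$, the scheme $\mathcal Z$ is proper, quasi-finite and without $p$-torsion, hence finite and flat. Its pullback to the henselian ring $R$ is a disjoint union of local finite flat schemes with étale generic fibres. The length of the special fibre of each equals the number of its $\Omega$-points.

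Formulas (4.1.1) and (4.2.1) also show that $\operatorname{red}\colon\mathbb Q[Y_E]\to\mathbb Q[Y_\kappa]$ is an algebra homomorphism.

**(4.3)** For a geometric point $f$ of $Y_E$, identify both Tate modules with $\Lambda$ by similitudes. The double coset of $T_p(f)$ in $K_p\backslash G^+/K_p$ is the *type* of $f$, and it is locally constant. Let $h^0\colon\mathcal H_0\to\mathbb Q[Y_E]$ be the algebra homomorphism which sends the characteristic function of a double coset to the sum of the components of that type ([We] §4). The following is [BW] (8.10).

**Main Theorem**: *Map the coefficients of $H$ to $\mathbb Q[Y_\kappa]$ by $\operatorname{red}\circ h^0$. Then*
$$H(\mathrm{Frob})=0\quad\text{in }\mathbb Q[Y_\kappa].$$

**(4.4)** Put $z=z_1=\operatorname{diag}(q,p,\dots,p,1)$. Its centralizer $L\subset G(\mathbb Q_p)$ consists of the block diagonal matrices with blocks of sizes $1,n-2,1$. Let $U_L$ be the corresponding block upper triangular unipotent subgroup, and put $K_L=K_p\cap L$. For $\phi\in\mathcal H$ define a $K_L$-biinvariant function on $L$ by
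$$\phi_L(l)=\int_{U_L}\phi(ul)\,du .$$

**Lemma** (Bültel; see [Bü] 3.4 and [We] 2.9): *For all $l\in L$ we have $\sum_j(H_j)_L(z^{-j}l)=0$.*

*Proof*: For $\psi$ in the spherical Hecke algebra of $L$ and $g\in T$, put $\psi_T(g)=\int_{U_T\cap L}\psi(ug)\,du$. This is the Satake transform for $L$ twisted by a character, so it is injective. It turns translation by the central element $z$ into multiplication by $[z]$, and $(\phi_L)_T=\delta^{1/2}S\phi$. By (1.3.1), it sends the function in the lemma to
$$\prod_{i=1}^n\bigl([z]-q^{(n-1)/2}\,\delta(z_i)^{1/2}\,[z_i]\bigr).$$
On $\operatorname{Lie}U_L\cong K^{n-2}\oplus\mathbb Q_p$ the element $z$ acts by $p$ and $q$ respectively. Hence $\delta(z)=p^{-2(n-2)}q^{-1}=q^{1-n}$, and the factor with $i=1$ vanishes. ∎

**(4.5) Proof of the main theorem**: Take $\tilde x$ and $x$ as in (4.2). By (4.1) it suffices to show that $H(\mathrm{Frob})(x)=0$.

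The $p$-divisible group $\mathcal X$ of $\tilde x$ over $R$ has a functorial filtration $\mathcal X^{\rm mult}\subset\mathcal X^0\subset\mathcal X$ by its multiplicative and connected parts. The point $x$ is $\mu$-ordinary by (3.3), so $T_p\mathcal X^{\rm mult}$ has $O_K$-rank $1$ by (2.2)(1). Its orthogonal complement is $T_p\mathcal X^0$, so it is isotropic. We can therefore identify $T_p\mathcal X$ with $\Lambda$ in such a way that $T_p\mathcal X^{\rm mult}$ is spanned by the first vector of the Witt basis. Then $U_LL$ preserves the filtration on $\Lambda[1/p]$, and $U_L$ acts trivially on the graded pieces.

The $p$-isogenies over $\Omega$ with source $\tilde x$ are the $f_g$ for $g\in K_p\backslash G^+$, where $f_g$ has kernel $g^{-1}\Lambda/\Lambda$ and type $K_pgK_p$. Let $u\in U_L$ and $l\in L$ satisfy $ul\in G^+$. Then $l\in G^+$, and we claim that
$$\bar f_{ul}=\bar f_l,\qquad\bar f_{zl}=\mathrm{Fr}\circ\bar f_l.\tag{4.5.1}$$

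Over $R$, the isogeny $f_{ul}$ induces isogenies on the three graded pieces of $\mathcal X$. Their kernels are flat, hence are the closures of their generic fibres. These generic fibres are the three pieces of $l^{-1}\operatorname{gr}\Lambda/\operatorname{gr}\Lambda$, which do not depend on $u$. Over $k$ the filtration splits functorially, so the kernel of $\bar f_{ul}$ is the product of the reductions of these three kernels. This proves the first equality.

Replacing $l$ by $zl$ has the same effect on the three kernels as composing the three isogenies with multiplication by $q$, $p$ and $1$. The second equality therefore follows from (2.2)(2), applied to the target of $\bar f_l$.

By the Iwasawa decomposition, the elements $ul$ represent $K_p\backslash G(\mathbb Q_p)$ without repetition when $u$ and $l$ run through representatives of $(U_L\cap K_p)\backslash U_L$ and $K_L\backslash L$. So for $\phi\in\mathcal H_0$, formula (4.2.1) and the first equality of (4.5.1) give
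$$\operatorname{red}(h^0\phi)(x)=\sum_{g\in K_p\backslash G^+}\phi(g)\,[\bar f_g]=\sum_{l\in K_L\backslash(L\cap G^+)}\phi_L(l)\,[\bar f_l].$$
Note that $\phi_L$ vanishes outside $L\cap G^+$. Now (4.1.1), the second equality of (4.5.1) and Lemma (4.4) yield
$$H(\mathrm{Frob})(x)=\sum_j\sum_l(H_j)_L(l)\,[\bar f_{z^jl}]=\sum_l\Bigl(\sum_j(H_j)_L(z^{-j}l)\Bigr)[\bar f_l]=0.\qquad∎$$
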